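\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Amax}{\mathrm{A_{max}}}
\newcommand{\Xmax}{\mathrm{X_{max}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Polynomial-Time Noisy Matrix Completion\\ Under Arbitrary Sparse Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimators known to approach the minimax rates for noisy matrix completion under sparse factor models search over all dictionaries, and are intractable. We show that this search can be avoided when the matrix has polynomially more columns than rows. Let $q$ be the number of observations per column and fix any $\delta>0$. We give a polynomial-time estimator that satisfies a Lasso-type oracle inequality against all dictionaries simultaneously, up to a factor $q^\delta$ in the penalty. It needs neither an incoherent dictionary nor random coefficients, and it allows the sparsity to grow. In particular, it completes full-rank matrices of polylogarithmic column sparsity from polylogarithmically many entries per column. The estimator is minimax optimal up to $q^\delta$ for coefficients in an $\ell_1$ ball. For bounded column sparsity, a variant attains the lower bound of (Sambasivan and Haupt, 2018) up to $q^\delta$ and a logarithm. We also prove a matching statistical query lower bound: in that model, the factor $q^\delta$ in the oracle inequality cannot be made polylogarithmic at polynomial cost. The upper bounds cover Gaussian, Laplace, one-bit and Poisson observations.
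\end{abstract}

\section{Introduction}
Matrix completion asks for an estimate of a whole matrix from noisy observations of some of its entries. For low-rank matrices, efficient convex programs are close to statistically optimal under many observation models \cite{CR,KLT,DPBW}. They need a number of observations per column that is at least proportional to the rank.

\emph{Sparse factor models} promise much more. Here each column is a combination of about $s$ atoms from an unknown dictionary of $r$ atoms, and the matrix may have full rank. Soni, Jain, Haupt and Gonella \cite{SJHG} showed that penalized maximum likelihood needs only about $s$ observations per column, up to logarithms, once there are enough columns. Sambasivan and Haupt \cite{SH} proved nearly matching lower bounds; see also \cite{KLTZ}. As \cite{SJHG} points out, however, the estimator is computationally intractable.

The efficient methods available so far are more limited. The guarantees of \cite{NSH} assume an incoherent dictionary and random coefficients. Methods for unions of subspaces \cite{EBN,OWNB} need more columns than subspaces, and a sparse factor model has $\binom rs$ subspaces. The algorithm of \cite{BT} allows any dictionary but needs complete columns. The closest result is that of Hazan and Ma \cite{HM}, whose sum-of-squares method handles arbitrary dictionaries and subsampled entries. With polylogarithmically many observations per column, its bounds on time and on the number of columns are superpolynomial.

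We give a polynomial-time estimator for arbitrary dictionaries, and we determine the trade-off between its cost and its accuracy. The trade-off is governed by an integer $t$. With $q$ observations per column and $n_1$ rows, we use $q^{O(t)}n_1\log n_1$ columns and lose a factor $r^{1/t}$ against the slow-rate guarantee of a Lasso that is given the dictionary. For statistical query methods, an exponent proportional to $t$ is necessary.

The estimator never learns a dictionary. It improves a predictor until the prediction error has a small $t$-th moment in \emph{every} fixed direction, and hence along every atom of every dictionary. The outer loop is the potential argument of multicalibration \cite{HKRR,GHKRW}. Tensors of order $t$ are compressed one factor at a time, an idea used in \cite{LL,DK} and, in agnostic form, in \cite{BBK}. We choose the projections by resampling part of a column's observations, in the spirit of \cite{KM}. This lets the predictor reuse the same few observations in every round. The resulting dependence is controlled by the barrier method for real-rooted polynomials \cite{MSS,Rav}.

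Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:prob} describes the model. Section~\ref{sec:main} states the results, specializes them to four noise models and compares them with earlier work. Section~\ref{sec:concl} lists what remains open. All proofs are in the Appendix.

\subsection{Notations and Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. For a matrix, $\|\cdot\|_0$, $\|\cdot\|_\infty$ and $\|\cdot\|_F$ are the number of nonzero entries, the largest absolute entry and the Frobenius norm. Columns belong to $H=\R^{n_1}$ with the \emph{normalized} inner product
\[
\ip uv=\frac1{n_1}\sum_iu_iv_i,\qquad \|v\|^2=\ip vv .
\]
Tensor products and direct sums carry the induced inner products. For linear maps between such spaces, $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ are the operator and Hilbert--Schmidt norms, and $uv^*$ is the map $w\mapsto\ip vwu$. For a random variable, $\|Z\|_{L_t}=(\E|Z|^t)^{1/t}$. Logarithms are natural, and $C,c$ denote positive absolute constants. Running times count real arithmetic operations, with cubic cost for an eigendecomposition and unit cost for inverting the link function below.

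\section{Problem Statement}\label{sec:prob}
\subsection{Observation Model}
The unknown matrix $X^*\in\R^{n_1\times n_2}$ satisfies $\|X^*\|_\infty\le\Xmax$. Each location is observed independently with probability $m/(n_1n_2)$, so a column has on average
\[
q=m/n_2
\]
observations. At an observed location $(i,j)$ we see $Y_{ij}$. The $Y_{ij}$ are independent of one another and of the locations, and
\begin{equation}\label{eq:noise}
\E Y_{ij}=F(X^*_{ij}),\qquad \E\exp(|Y_{ij}|/\nu)\le2 .
\end{equation}
The link $F:[-\Xmax,\Xmax]\to\R$ has all its difference quotients in $[\kappa_-,\kappa_+]$, where $\kappa_->0$. In all our examples except one-bit observations, $F$ is the identity and $\kappa_\pm=1$. The quantities $m,\Xmax,\nu$ and $F$ are known.

\subsection{The Minimax Risk and Statistical Queries}
The risk of an estimator is $\cR_{\hat X}=\E\|\hat X-X^*\|_F^2/(n_1n_2)$. The minimax risk of a class is the smallest worst-case risk over that class. Following \cite{SH}, let
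\[
\mathcal X(r,k,\Amax)=\{DA:\ D\in\R^{n_1\times r},\ \|D\|_\infty\le1,\ \|A\|_0\le k,\ \|A\|_\infty\le\Amax,\ \|DA\|_\infty\le\Xmax\}.
\]
The columns $d_1,\dots,d_r$ of $D$ are the atoms, and $s=k/n_2$ is the average column sparsity, so that $s/q=k/m$. We assume $1\le s\le r$. For Gaussian noise of variance $\sigma^2$, and for $\Amax\le\Xmax$, $r\le\min(n_1,n_2)$ and $k\le n_1n_2/2$, the minimax risk is at least \cite{SH}
\begin{equation}\label{eq:SH}
c\min\{\Amax^2,\ \sigma^2(n_1r+k)/m\}.
\end{equation}

For computational lower bounds we use the statistical query (SQ) model \cite{Kearns}. Columns are drawn from a distribution $\mu$. A method adaptively submits functions $\phi:H\to[-1,1]$ and receives $\E_\mu\phi$ up to an adversarial error bounded by the \emph{tolerance}. It then outputs a decoder, which maps the observed entries of a column to an estimate of that column. Its risk is the mean squared error, in the norm of $H$, on a column drawn from $\mu$. Queries may depend on complete noiseless columns, and the decoder may use unlimited computation.

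\section{Main Results and Implications}\label{sec:main}
For an even integer $t$, define
\begin{equation}\label{eq:pen}
\lambda(v)=\|v\|\sqrt{\frac tq}+\|v\|_\infty\frac{t\log q}{q},\qquad
\mathrm{pen}_t(D,A)=r^{1/t}\Big(\frac1{n_2}\sum_{\ell,j}\big(\lambda(d_\ell)|A_{\ell j}|\big)^{\frac t{t-1}}\Big)^{1-\frac1t},
\end{equation}
where $r$ is the number of atoms of $D$. Our main result assumes no structure in $X^*$. It is proved in Appendix~\ref{app:main}.

\begin{theorem}[Oracle inequality over all dictionaries]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $t$ be even, $2\le t\le q/4$, and suppose that
\begin{equation}\label{eq:wide}
n_2\ge q^{Ct}\,n_1\log n_1 .
\end{equation}
There is a randomized estimator, computable in $O(n_1n_2^2)$ operations, that satisfies
\begin{equation}\label{eq:oracle}
\cR_{\hat X}\le\inf_{\substack{r,D,A\\ \|DA\|_\infty\le\Xmax}}
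\left\{\frac{\kappa_+}{\kappa_-}\,\frac{\|X^*-DA\|_F^2}{n_1n_2}+\frac{C\nu}{\kappa_-}\,\mathrm{pen}_t(D,A)\right\}
+\frac{C\Xmax(\Xmax+\nu/\kappa_-)}{q^2}
\end{equation}
for every $X^*$ with $\|X^*\|_\infty\le\Xmax$ and all observations obeying \eqref{eq:noise}.
\end{theorem}

The estimator is not given $r$, $k$ or $\Amax$. For the identity link, the approximation error has leading constant one.

To apply the theorem to $DA\in\mathcal X(r,k,\Amax)$, put $\cE^2=n_2^{-1}\sum_{\ell,j}\|d_\ell\|^2A_{\ell j}^2$. The inequalities of Minkowski and H\"older, applied to the at most $k$ nonzero terms in \eqref{eq:pen}, give
\begin{equation}\label{eq:rho}
\mathrm{pen}_t(D,A)\le\rho_t:=\Big(\frac rs\Big)^{1/t}\left(\cE\sqrt{\frac{tk}{m}}+\Amax\frac{tk\log q}{m}\right).
\end{equation}
We always have $\cE\le\Amax\sqrt s$. We have $\cE=O(\Xmax)$ when the atoms used in a column do not nearly cancel, in the sense that $\sum_\ell\|d_\ell\|^2A_{\ell j}^2=O(\|\sum_\ell A_{\ell j}d_\ell\|^2)$.

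Treating $\nu,\Xmax,\Amax,\kappa_\pm$ as constants, we single out two choices of $t$.
\begin{itemize}
\item \textbf{Polynomial regime.} Fix $\delta\in(0,1)$ and take the least even $t\ge2$ with $r^{1/t}\le q^\delta$. Then \eqref{eq:wide} holds with $n_2=(rq)^{O(1/\delta)}n_1\log n_1$. Given $\varepsilon>0$, choose $\delta<\varepsilon/(2+2\varepsilon)$. If $\cE=O(1)$, the risk tends to zero as $q\to\infty$ provided that
\[
q\ge(s\log r)^{1+\varepsilon}.
\]
No estimator achieves this with $q=O(s)$, since the packing behind the term $k/m$ in \eqref{eq:SH} has $\cE\le\Amax$. With no condition on $\cE$, it suffices that $q\ge(s^2\log r)^{1+\varepsilon}$.
\item \textbf{Quasi-polynomial regime.} Take $t\asymp\log r$. Then $r^{1/t}=O(1)$, and $r^{O(\log q)}n_1\log n_1$ columns suffice. The leading part of the penalty is the usual Lasso level $\sqrt{\log r/q}$ for a known dictionary.
\end{itemize}

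A factor $r^{1/t}$ already appears in \cite{HM}. For columns of $A$ with $\ell_1$ norm at most $L$, that work uses $\tilde O(L^2r^{1/t})$ entries per column at fixed accuracy, $n_1^{O(t)}$ columns, and a running time with exponent $O(t^2)$. It measures mean absolute error, so the dependence on the accuracy is not directly comparable. Theorem~\ref{thm:main} changes the base of the exponential from $n_1$ to $q$, and the exponent of its running time is an absolute constant. For example, let $r=n_1$ and let $s$ and $q$ be polylogarithmic in $n_1$. Both bounds need $t$ of order $\log n_1/\log\log n_1$. Then $q^{O(t)}$ is polynomial in $n_1$, whereas $n_1^{t}$ is not.

For exactly sparse factors, \eqref{eq:rho} decays like $\sqrt{k/m}$. When the column sparsity is bounded, the rate $k/m$ of \eqref{eq:SH} can be reached as well. The proof is in Appendix~\ref{app:fast}.

\begin{theorem}[Fast rate]\label{thm:fast}
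Let $q\ge8$ and $\delta\in(0,1)$. Suppose that $X^*=DA\in\mathcal X(r,k,\Amax)$, where $k=sn_2$ and every column of $A$ has at most $s$ nonzero entries. There is a constant $C'$, depending only on $\nu,\Xmax,\Amax,\kappa_\pm$, such that if $n_2\ge(rq)^{C's/\delta}n_1\log n_1$, then an estimator that is given $r,s,\Amax,\delta$ and uses $O(n_1n_2^2)$ operations satisfies
\[
\cR_{\hat X}\le\frac{C'q^\delta}{\delta}\cdot\frac{k\log(rq)}m .
\]
\end{theorem}

The next result, proved in Appendix~\ref{app:sq}, shows that the trade-off in Theorem~\ref{thm:main} is the right one for SQ methods.

\begin{theorem}[Statistical query lower bound]\label{thm:sq}
Let $t\ge8$, $K\ge8$ and $S\ge K^4$ be integers, with $K$ a power of two. Put $q=SK/2$ and $r=S(K^t+1)$, and let $n_1$ be a multiple of $S(K+1)$. Consider any SQ method making at most $S^{t/32}$ queries of tolerance $S^{-t/32}$. There are $D\in\{0,\pm1\}^{n_1\times r}$ and a distribution on columns $Da\in\{\pm1\}^{n_1}$, with
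\[
a\in\{0,\pm1\}^r,\qquad\|a\|_0=2S,\qquad\sum_\ell\|d_\ell\|^2a_\ell^2=1,
\]
on which the method has risk at least $1/4$, even without noise.
\end{theorem}

Fix $t$, put $S=K^t$ and let $K\to\infty$. Two consequences follow.

First take $n_1=S(K+1)=O(q)$. On these instances, Theorem~\ref{thm:main} with degree $8t$ gives risk $O(K^{-3/8})$. Its estimator accesses the training columns only through averages of bounded functions, so it is an SQ method with $q^{O(t)}$ queries and inverse tolerance $q^{O(t)}$. By Theorem~\ref{thm:sq}, a budget of $q^{t/40}$ is not enough. The complexity of these instances is therefore $q^{\Theta(t)}$.

Next take $n_1=S(K+1)K^{t-1}$, so that $r\le n_1\le S^3$. The estimator of \cite{SJHG} has risk $O(K^{-1}\log n_2)$ once $n_2\ge n_1r$, and $K\ge q^{1/(t+1)}$. Yet SQ methods with budget $n_1^{t/96}$ have constant risk. Since $t$ is arbitrary, every SQ method of polynomial complexity misses the minimax risk by a power of $q$ on some sparse factor classes.

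We now specialize Theorem~\ref{thm:main}. In the corollaries below, $\hat X$ is its estimator, its hypotheses on $t$ and $n_2$ are in force, and $X^*\in\mathcal X(r,k,\Amax)$ unless stated otherwise. They are proved in Appendix~\ref{app:cor}.

\subsection{Additive Gaussian Noise}
Let $\mathcal B(r)$ be the class of products $DA$ with $r$ atoms, $\|D\|_\infty\le1$, and all columns of $A$ in the unit $\ell_1$ ball.

\begin{corollary}[Gaussian noise]\label{cor:gauss}
Let $Y_{ij}\sim\mathcal N(X^*_{ij},\sigma^2)$.
\begin{enumerate}
\item We have $\cR_{\hat X}\le C(\sigma+\Xmax)(\rho_t+\Xmax/q^2)$.
\item Let $\sigma=\Xmax=1$ and $q\ge t\log^2q$. For $X^*\in\mathcal B(r)$ we have $\cR_{\hat X}\le Cr^{1/t}\sqrt{t/q}$.
\item Let $\sigma=1$, let $r$ be a sufficiently large power of two dividing $n_1$, and let $\log r\le q\le r$. Then the minimax risk over $\mathcal B(r)$ is at least $c\sqrt{\log r/q}$.
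\end{enumerate}
\end{corollary}

Part 3 is the classical rate of convex aggregation \cite{Tsy}, adapted to our sampling model. In the common range of parts 2 and 3, the estimator is thus minimax over $\mathcal B(r)$ up to $O_\delta(q^\delta)$ in the polynomial regime, and up to a constant in the quasi-polynomial regime. By comparison, the low-rank rate $r(n_1+n_2)/m$ of \cite{KLT} is uninformative for $q\le r$.

\subsection{Additive Laplace Noise}
\begin{corollary}[Laplace noise]\label{cor:lap}
If $Y_{ij}-X^*_{ij}$ has density $\frac\tau2e^{-\tau|z|}$, then $\cR_{\hat X}\le C(\tau^{-1}+\Xmax)(\rho_t+\Xmax/q^2)$.
\end{corollary}
The estimator is the same as for Gaussian noise. Unlike that of \cite{SJHG}, it does not use the likelihood.

\subsection{One-bit Observation Model}
\begin{corollary}[One-bit observations]\label{cor:bit}
Let $Y_{ij}$ be Bernoulli with mean $F(X^*_{ij})$, where $0<\kappa_-\le F'\le\kappa_+$ on $[-\Xmax,\Xmax]$. Then $\cR_{\hat X}\le C\kappa_-^{-1}(\rho_t+\Xmax/q^2)$.
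\end{corollary}
The convex program of \cite{DPBW} has error of order $\sqrt{r(n_1+n_2)/m}$. For wide matrices with $\cE=O(1)$, the corollary replaces $rn_2$ by $k$, up to the factor $(r/s)^{1/t}$ and logarithms.

\subsection{Poisson-distributed Observations}
\begin{corollary}[Poisson observations]\label{cor:poi}
If $Y_{ij}$ is Poisson with mean $X^*_{ij}\ge0$, then $\cR_{\hat X}\le C(1+\Xmax)(\rho_t+\Xmax/q^2)$.
\end{corollary}
The Poisson bounds compared in \cite{SH} require the rates to be bounded away from zero. No such condition is needed here.

\section{Conclusion}\label{sec:concl}
For polynomially wide matrices, sparsity in an arbitrary unknown dictionary can be exploited in polynomial time. The price is an arbitrarily small power of the number of observations per column, and SQ methods must pay such a price.

Three questions remain open.
\begin{enumerate}
\item For growing $s$, our polynomial-time bound decays like $\sqrt{k/m}$ rather than $k/m$. Even for a known dictionary, the faster rate is subject to hardness results for estimators with sparse output \cite{ZWJ}. It may be attainable for well-conditioned dictionaries.
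\item We have not optimized the constant in \eqref{eq:wide}, and the estimator is not practical as it stands. Low-degree bounds for clustering with missing data \cite{Even} suggest that extra columns are needed even when $s=1$.
\item Theorem~\ref{thm:sq} concerns SQ methods only. A reduction from a standard hardness assumption would extend it to all algorithms.
\end{enumerate}

\appendix
We use two standard inequalities. If $Z$ is a sum of independent variables bounded by $L$ in absolute value, Bernstein's inequality \cite{BLM} gives, for $t\ge2$,
\begin{equation}\label{eq:bern}
\|Z-\E Z\|_{L_t}\le C\big(\sqrt{t\operatorname{Var}Z}+tL\big).
\end{equation}
For nonnegative summands, this implies $\|Z\|_{L_t}\le C(\E Z+tL)$.

Next, let $Z_j$ be independent centered matrices with at most $n$ rows and columns. Suppose that $\|Z_j\|\le L$, and that $\|\sum_j\E Z_jZ_j^*\|$ and $\|\sum_j\E Z_j^*Z_j\|$ are at most $V$. Then \cite{Tropp}
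\begin{equation}\label{eq:mbern}
\Pr\Big(\big\|\textstyle\sum_jZ_j\big\|\ge z\Big)\le2n\exp\Big(-\frac{z^2}{2V+2Lz/3}\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
Set
\[
p=\lfloor q/4\rfloor,\quad B=2\nu\log q,\quad\gamma=q^{-2t},\quad\eta=\gamma^2/16^t,\quad R=\lceil4^t/\eta\rceil .
\]
Note that $q\ge8$, that $t\le p\le n_1/4$, and that $1/\eta$ and $R$ are $q^{O(t)}$.

\medskip\noindent\emph{Step 1: An experiment on one column.}
Let $J$ be uniform on $[n_2]$ and let $x$ be column $J$ of $X^*$. Take a fresh copy of column $J$ of $Y$, clip its entries to $[-B,B]$ and divide by $B$. Call the result $y$. By \eqref{eq:noise},
\begin{equation}\label{eq:trunc}
\big|B\,\E[y_i\mid J]-F(x_i)\big|\le\int_B^\infty2e^{-z/\nu}\,dz=\frac{2\nu}{q^2},\qquad\E[y_i^2\mid J]\le\frac{2\nu^2}{B^2}.
\end{equation}

Let $I_1,\dots,I_p$ be independent and uniform on $[n_1]$, and put $\Omega=\{I_1,\dots,I_p\}$. A \emph{predictor} is a randomized map from the input $(I_a,y_{I_a})_{a\le p}$ to a vector $f\in[-1,1]^{n_1}$ that agrees with $y$ on $\Omega$. Its residual is $e=y-f$. Define $\hat x_i$ by applying $F^{-1}$ to the point of the range of $F$ nearest to $Bf_i$. Until the end of Step 6, expectations involving a predictor refer to this experiment, with the predictor held fixed.

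Let $w_a\in H$ have entry $n_1y_{I_a}$ at $I_a$ and zeros elsewhere, so that $\ip v{w_a}=v_{I_a}y_{I_a}$. Given $y$, the $w_a$ are independent, and
\begin{equation}\label{eq:w}
\E[w_a\mid y]=y,\qquad\E[w_aw_a^*\mid y]\preceq\mathrm{Id}.
\end{equation}

The experiment can be simulated on a column of the data. Suppose the column has at least $q/2$ observed entries. Draw $p+t\le q/2$ independent uniform labels in $[n_1]$, and replace the distinct labels by distinct observed rows chosen uniformly at random. Given its size, the set of observed rows is uniform and independent of $Y$. The resulting indices are therefore independent, uniform and independent of $Y$. A column has enough entries with a known probability $\pi_0\ge1-e^{-q/8}\ge1/2$.

\medskip\noindent\emph{Step 2: Estimating means.}
Consider a matrix $\Psi$ with at most $\bar n=Rn_1$ rows and columns, computed from $p+t$ independent uniform indices, the values of $y$ there, and auxiliary randomness. Call $\Psi$ \emph{admissible} if
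\[
\E[\ip\zeta{\Psi\zeta'}^2\mid J]\le64^t\qquad\text{for all unit vectors }\zeta,\zeta'.
\]
Linear maps are always written in orthonormal coordinates.

\begin{lemma}\label{lem:mean}
Let $T=q^{O(t)}$ and let $C$ in \eqref{eq:wide} be large enough. With probability at least $1-2q^{-2}$, the means of $T$ adaptively chosen admissible matrices can all be estimated to within $\eta$ in operator norm. The columns read lie in a set that is independent of the data and has expected size at most $n_2/q^2$.
\end{lemma}
\begin{proof}
Fix any $\theta=q^{-O(t)}$ with $\theta\le\eta/(3\cdot8^tTq^2)$. For each of the $T$ requests, select each column independently with probability $\theta$. The expected number of selections is $T\theta n_2\le n_2/q^2$. By Markov's inequality, at most $\eta n_2/(3\cdot8^t)$ columns are ever selected, except with probability $q^{-2}$.

Consider a request $\Psi$. Let $U$ be the set of columns selected earlier, and put $L=3\cdot64^t\bar n/\eta$. On every newly selected column outside $U$ with at least $q/2$ observed entries, simulate $\Psi\one\{\|\Psi\|_{\rm HS}\le L\}$. Return the sum divided by $\theta\pi_0n_2$.

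Conditionally on $J$, admissibility gives $\|\E\Psi\|\le8^t$ and $\E\|\Psi\|_{\rm HS}^2\le64^t\bar n^2$. It also bounds $\|\E\Psi\Psi^*\|$ and $\|\E\Psi^*\Psi\|$ by $64^t\bar n$. Omitting $U$ therefore changes the mean by at most $8^t|U|/n_2\le\eta/3$. By the inequalities of Cauchy--Schwarz and Markov, truncation changes it by at most $8^t\cdot8^t\bar n/L=\eta/3$.

Given the past, the contributions of the columns outside $U$ are independent. After centering, they have norm at most $2L/(\theta\pi_0n_2)$, and the variance parameter is at most $64^t\bar n/(\theta\pi_0n_2)$. By \eqref{eq:mbern}, their sum has norm above $\eta/3$ with probability at most
\[
2\bar n\exp\big(-c\theta n_2\eta^2/(64^t\bar n)\big).
\]
By \eqref{eq:wide}, this is at most $1/(Tq^2)$.
\end{proof}

\noindent\emph{Step 3: Testing all directions at once.}
Fix a predictor. Independently of everything else, choose distinct $a_1,\dots,a_{t-1}\in[p]$ uniformly, and put $g_b=w_{a_b}-f$. Our goal is the property
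\begin{equation}\label{eq:test}
\Big|\E\Big[\ip ve\prod_{b=1}^{t-1}\ip v{g_b}\Big]\Big|\le\gamma\|v\|^t\qquad\text{for all }v\in H .
\end{equation}
For $1\le h\le t-1$, let $\cG_h$ be generated by $J$, $y$, the predictor's internal randomness, the positions $a_1,\dots,a_{t-1}$, and all indices $I_a$ \emph{except} $I_{a_1},\dots,I_{a_h}$.

\begin{lemma}\label{lem:second}
Let $Z$ be a random vector with $\|Z\|\le L$, which may depend arbitrarily on the experiment. For every fixed tensor $P$,
\[
\E\big[\ip P{g_1\otimes\dots\otimes g_h\otimes Z}^2\mid\cG_h\big]\le4^hL^2\|P\|^2 .
\]
\end{lemma}
\begin{proof}
Expand into $2^h$ terms. Consider the term with $w_{a_b}$ in the slots $b\in Q$ and $-f$ in the others. Since $\|f\|\le1$, its absolute value is at most $L$ times the norm of the contraction of $P$ with $\bigotimes_{b\in Q}w_{a_b}$. By conditional independence and \eqref{eq:w}, this norm has conditional second moment at most $\|P\|^2$. Minkowski's inequality completes the proof.
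\end{proof}

\begin{lemma}\label{lem:test}
From estimates, to within $\eta$, of the means of $t$ adaptively chosen admissible matrices, one can either certify \eqref{eq:test} or construct a randomized function $u\in H$ of the input such that
\begin{equation}\label{eq:dir}
\E\ip eu\ge\gamma/8,\qquad\E\|u\|^2\le4^t .
\end{equation}
\end{lemma}
\begin{proof}
We construct subspaces $E_0=\R$ and $E_h\subset E_{h-1}\otimes H\subset H^{\otimes h}$, each of dimension at most $R$. Let $\Pi_h$ be the orthogonal projection onto $E_h$, and set
\[
\psi_0=1,\qquad\varphi_h=\psi_{h-1}\otimes g_h,\qquad\psi_h=\Pi_h\varphi_h .
\]
Thus $\varphi_h$ and $\psi_h$ are orthogonal projections of $g_1\otimes\dots\otimes g_h$, and Lemma~\ref{lem:second} applies to them. They are computed recursively, using at most $\bar n$ coordinates.

\emph{Choice of $E_h$.} Given $E_{h-1}$, define
\[
Z_h=(1,f)^{\otimes(t-1-h)}\otimes e,\qquad M_h=\E[\varphi_hZ_h^*\mid\cG_h],\qquad\Sigma_h=\E M_hM_h^*,
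\]
where $(1,f)\in\R\oplus H$. We have $\|Z_h\|^2\le4\cdot2^{t-1-h}$. Lemma~\ref{lem:second} and duality give $\|M_h\|_{\rm HS}^2\le4^t$. Hence
\begin{equation}\label{eq:trace}
\Sigma_h\succeq0,\qquad\operatorname{tr}\Sigma_h\le4^t .
\end{equation}
This bound does not depend on $n_1$.

To estimate $\Sigma_h$, resample $I_{a_1},\dots,I_{a_h}$, keep $\cG_h$ fixed, and mark the recomputed quantities with primes. Let $I$ be one more uniform index. The two copies are independent given $\cG_h$, so
\[
\Sigma_h=\E\big[\ip{Z_h}{Z_h'}\,\varphi_h\varphi_h'^{\,*}\big]
=\E\big[(1+\ip f{f'})^{t-1-h}\,e_Ie_I'\,\varphi_h\varphi_h'^{\,*}\big].
\]
The last matrix uses at most $p+t$ indices, and its scalar factor is at most $2^t$ in absolute value. Lemma~\ref{lem:second} and conditional independence show that it is admissible. Symmetrize the estimate of its mean. Let $E_h$ be spanned by the top $R$ eigenvectors, or by all of them if there are fewer. By Weyl's inequality and \eqref{eq:trace},
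\begin{equation}\label{eq:light}
\ip\zeta{\Sigma_h\zeta}\le(4^t/R+2\eta)\|\zeta\|^2\le3\eta\|\zeta\|^2
\qquad\text{for }\zeta\in E_{h-1}\otimes H,\ \zeta\perp E_h .
\end{equation}

\emph{The projections preserve every test.} Fix a unit vector $v$. For $0\le h\le t-1$, put
\[
\alpha_h=\E\Big[\ip{v^{\otimes h}}{\psi_h}\,\ip ve\prod_{b>h}\ip v{g_b}\Big].
\]
Then $\alpha_0$ is the expectation in \eqref{eq:test}. For $h\ge1$, let
\[
V_h=\Big(\bigotimes_{b>h}\big(\ip v{w_{a_b}},-v\big)\Big)\otimes v .
\]
This vector is $\cG_h$-measurable, satisfies $\E\|V_h\|^2\le2^t$ by \eqref{eq:w}, and has $\ip{V_h}{Z_h}=\ip ve\prod_{b>h}\ip v{g_b}$. Let $\zeta$ be the projection of $v^{\otimes h}$ onto the orthogonal complement of $E_h$ in $E_{h-1}\otimes H$. By Cauchy--Schwarz and \eqref{eq:light},
\[
|\alpha_{h-1}-\alpha_h|=\big|\E[\ip\zeta{\varphi_h}\ip{V_h}{Z_h}]\big|
=\big|\E\ip{M_h^*\zeta}{V_h}\big|\le\sqrt{3\eta\,2^t}.
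\]
Since $12t^2\le8^t$, summing over $h$ gives $|\alpha_0-\alpha_{t-1}|\le\gamma/2$.

\emph{The decision.} Let $\Gamma=\E[\psi_{t-1}e^*]$, so that $|\alpha_{t-1}|\le\|\Gamma\|$ for every unit $v$. The map $\Gamma$ is the mean of $e_I\psi_{t-1}(n_1\one_{\{I\}})^*$, which is admissible by Lemma~\ref{lem:second} and the independence of $I$. Let $\hat\Gamma$ be its estimate, and note that $\eta\le\gamma/8$.

If $\|\hat\Gamma\|<\gamma/4$, then $\|\Gamma\|\le\gamma/2$ and \eqref{eq:test} holds. Otherwise, let $\zeta_0\in E_{t-1}$ and $v_0\in H$ be top unit singular vectors of $\hat\Gamma$, and take $u=\ip{\zeta_0}{\psi_{t-1}}v_0$. Then $\E\ip eu=\ip{\zeta_0}{\Gamma v_0}\ge\gamma/8$, and $\E\|u\|^2\le4^t$ by Lemma~\ref{lem:second}.
\end{proof}

\noindent\emph{Step 4: Training.}
Start with the predictor that vanishes outside $\Omega$, for which $\E\|e\|^2\le1$. In each round, run two tests.
\begin{enumerate}
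\item Apply Lemma~\ref{lem:test}.
\item Estimate $\E\ip e{\hat x}/\Xmax$, which is the mean of the admissible scalar $e_I\hat x_I/\Xmax$. If the estimate is at least $\gamma/4$ in absolute value, then $u=\pm\hat x/\Xmax$, with the sign of the estimate, satisfies \eqref{eq:dir}.
\end{enumerate}
If neither test produces a direction $u$, stop. Otherwise, replace $f$ by $f+\epsilon u$ with $\epsilon=\gamma/(8\cdot4^t)$, clip to $[-1,1]$, and reset the coordinates in $\Omega$ to those of $y$. The random positions used by $u$ become part of the predictor's internal randomness.

Clipping and resetting cannot increase the distance to $y$. An update therefore lowers $\E\|e\|^2$ by at least
\[
\epsilon\gamma/4-\epsilon^24^t=\gamma^2/(64\cdot4^t).
\]
So when all estimates are accurate, there are at most $64\cdot4^t/\gamma^2=q^{O(t)}$ updates. If there are more, we abort and output zero. By Lemma~\ref{lem:mean}, with probability at least $1-2q^{-2}$ training yields a predictor that satisfies \eqref{eq:test} and
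\begin{equation}\label{eq:cal}
|\E\ip e{\hat x}|\le\gamma\Xmax .
\end{equation}

\noindent\emph{Step 5: The residual is small in every direction.}
\begin{lemma}\label{lem:moment}
If \eqref{eq:test} holds, then $B\,\|\ip ve\|_{L_t}\le C\nu\lambda(v)$ for all $v\in H$.
\end{lemma}
\begin{proof}
Fix $v\ne0$. Put $\xi=\ip ve$ and $z_a=\ip v{w_a-y}$, so that $\ip v{g_b}=\xi+z_{a_b}$. Let $P(\xi)=\prod_{a=1}^p(\xi+z_a)$. Averaging $\prod_b(\xi+z_{a_b})$ over the distinct positions $a_1,\dots,a_{t-1}$ gives
\[
Q(\xi)=\frac{(t-1)!}{p!}\,P^{(p-t+1)}(\xi).
\]
This polynomial is monic and real-rooted, of odd degree $t-1$. By \eqref{eq:test}, $\E[\xi Q(\xi)]\le\gamma\|v\|^t$. Because $\xi$ depends on the $z_a$, we bound $\xi Q(\xi)$ pointwise.

\emph{Location of the roots.} Put
\[
\beta=4\|v\|_\infty+\frac\nu B\|v\|\sqrt{\frac pt},\qquad\bar z=\frac1p\sum_az_a,\qquad W=\frac1p\sum_az_a^2 .
\]
We claim that every root of $Q$ has absolute value at most
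\begin{equation}\label{eq:roots}
\Lambda=\beta t/p+|\bar z|+2W/\beta .
\end{equation}

We first recall the barrier step \cite{MSS,Rav}, with its proof. Let $G$ be real-rooted of degree at least two, with roots $r_a<b$, and suppose that $G'(b)/G(b)\le\phi$. The numbers $\pi_a=1/(\phi(b-r_a))$ are positive and sum to at most one, so each is less than one. Hence $b'=b-1/\phi$ exceeds all roots of $G$, and therefore all roots of $G'$. Put $c_a=\pi_a/(1-\pi_a)=1/(\phi(b'-r_a))$. By Cauchy--Schwarz,
\[
\Big(\sum_ac_a\Big)^2\le\sum_a\frac{c_a}{1+c_a}\sum_ac_a(1+c_a)\le\sum_ac_a+\sum_ac_a^2 .
\]
It follows that
\[
\frac{G''(b')}{G'(b')}=\phi\,\frac{(\sum_ac_a)^2-\sum_ac_a^2}{\sum_ac_a}\le\phi ,
\]
so the step can be repeated with $G'$ and $b'$.

Now $|z_a|\le2\|v\|_\infty\le\beta/2$, and so $1/(\beta+z_a)\le1/\beta-z_a/\beta^2+2z_a^2/\beta^3$. Therefore
\[
\frac{P'(\beta)}{P(\beta)}\le\phi:=\frac p\beta(1+\omega),\qquad\omega=\frac{|\bar z|}\beta+\frac{2W}{\beta^2}.
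\]
After $p-t+1$ barrier steps, every root of $Q$ is at most
\[
\beta-\beta\,\frac{1-t/p}{1+\omega}\le\beta\,(t/p+\omega)=\Lambda .
\]
Replacing each $z_a$ by $-z_a$ gives the lower bound, and proves the claim.

\emph{The pointwise bound.} If $|\xi|\ge2\Lambda$, then $\xi Q(\xi)\ge2^{1-t}\xi^t$. Otherwise $|\xi Q(\xi)|\le2\cdot3^{t-1}\Lambda^t$ and $2^{1-t}\xi^t\le2\Lambda^t$. In both cases,
\[
2^{1-t}\xi^t\le\xi Q(\xi)+(3\Lambda)^t .
\]
Taking expectations yields
\begin{equation}\label{eq:xi}
\|\xi\|_{L_t}\le2q^{-2}\|v\|+6\|\Lambda\|_{L_t}.
\end{equation}

\emph{Moments of $\Lambda$.} Given $y$, the $z_a$ are independent and centered, with variance at most $V=n_1^{-1}\sum_iv_i^2y_i^2$. Given $J$, the summands of $V$ are independent. By \eqref{eq:bern} and \eqref{eq:trunc},
\[
\|V\|_{L_t}\le C\Big(\frac{\nu^2}{B^2}\|v\|^2+\frac t{n_1}\|v\|_\infty^2\Big)\le C\beta^2t/p .
\]
Applying \eqref{eq:bern} conditionally on $y$ now gives $\|W\|_{L_t}\le C\beta^2t/p$ and $\|\bar z\|_{L_t}\le C\beta t/p$. Hence $\|\Lambda\|_{L_t}\le C\beta t/p$. Substitute this in \eqref{eq:xi}, multiply by $B=2\nu\log q$, and use $p\ge q/8$.
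\end{proof}

\noindent\emph{Step 6: The estimate and its risk.}
To estimate $X^*_{ij}$, use the observed rows of column $j$ other than $i$ to simulate $p$ independent uniform indices in $[n_1]\setminus\{i\}$, as in Step 1. Run the trained predictor and output $\hat x_i$. Output zero instead if fewer than $p$ such rows are observed, which has probability at most $e^{-q/8}$. Also output zero if column $j$ was selected for training. The remaining columns are independent of the trained predictor.

Fix a predictor satisfying \eqref{eq:test} and \eqref{eq:cal}, and put
\[
\Delta=\E\|(x-\hat x)\one_{\Omega^c}\|^2,\qquad\pi=\Pr(i\notin\Omega)=(1-1/n_1)^p\ge3/4 .
\]
The simulated input for row $i$ has the law of the experiment conditioned on $i\notin\Omega$. On fresh data, the rule therefore has mean squared error at most $\Delta/\pi+4\Xmax^2e^{-q/8}$. The training columns and the failure of training add at most $C\Xmax^2/q^2$ to the risk. It remains to bound $\Delta$.

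Let $\|DA\|_\infty\le\Xmax$, and let $z$ be column $J$ of $DA$. For every $i$,
\[
\frac{\kappa_-}2(x_i-\hat x_i)^2-\frac{\kappa_+}2(x_i-z_i)^2
\le\big(F(x_i)-F(\hat x_i)\big)(z_i-\hat x_i)
\le\big(F(x_i)-Bf_i\big)(z_i-\hat x_i).
\]
The first inequality uses $2(x_i-\hat x_i)(z_i-\hat x_i)\ge(x_i-\hat x_i)^2-(x_i-z_i)^2$. For the second, if $F(\hat x_i)\ne Bf_i$, then $\hat x_i=\pm\Xmax$ and $(F(\hat x_i)-Bf_i)(z_i-\hat x_i)\ge0$.

Given $J$, the input and the internal randomness, the entries $y_i$ with $i\notin\Omega$ keep their original law. Moreover, $e$ vanishes on $\Omega$. Summing over $i\notin\Omega$, dividing by $n_1$, taking expectations and using \eqref{eq:trunc}, we obtain
\begin{equation}\label{eq:basic}
\frac{\kappa_-}2\Delta\le\frac{\kappa_+}2\,\pi\,\E\|x-z\|^2+B\,\E\ip e{z-\hat x}+\frac{4\nu\Xmax}{q^2}.
\end{equation}
By \eqref{eq:cal}, $B|\E\ip e{\hat x}|\le C\nu\Xmax/q^2$. Discard zero atoms. H\"older's inequality and Lemma~\ref{lem:moment} give
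\[
B\,\E\ip ez\le\Big(\sum_\ell\E\big(\lambda(d_\ell)|A_{\ell J}|\big)^{\frac t{t-1}}\Big)^{1-\frac1t}
\Big(\sum_\ell\E\Big|\frac{B\ip{d_\ell}e}{\lambda(d_\ell)}\Big|^t\Big)^{\frac1t}\le C\nu\,\mathrm{pen}_t(D,A).
\]
Dividing \eqref{eq:basic} by $\pi\kappa_-/2$ proves \eqref{eq:oracle}.

Finally, one evaluation of the predictor costs $n_1q^{O(t)}$ operations. There are $q^{O(t)}$ requests and eigendecompositions, in dimension at most $\bar n$. The total cost is $n_1^2n_2q^{O(t)}$, which is $O(n_1n_2^2)$ when $C$ in \eqref{eq:wide} is large enough. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:fast}}\label{app:fast}
In this proof, $\lesssim$ hides constants depending on $\nu,\Xmax,\Amax,\kappa_\pm$.

Group the columns by their support, padded to size $s$, and by the interval of length $1/(sq)$ that contains each coefficient. There are at most
\[
N=\max\{q,\ (r\lceil2sq\Amax\rceil)^s\}
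\]
groups, each of diameter at most $1/q$. Let $x^\circ$ be a fixed representative of the group of $x$. The groups are used only in the analysis.

Let $t$ be the least even integer with $N^{10/t}\le q^\delta$. Then
\[
\log N\le t\log q\le12\,\delta^{-1}\log N\lesssim\delta^{-1}s\log(rq).
\]
If $t>q/4$, the zero estimator satisfies the claim. Otherwise, \eqref{eq:wide} holds with any prescribed $C$ once $C'$ is large. We run the training of Appendix~\ref{app:main} with one more test.

\emph{Centers.} In each round, draw $\lceil Ct\log q\rceil$ batches of $\lceil Nq\rceil$ independent uniform columns. Complete them by the rule of Step 6, using the current predictor. Call the resulting vectors \emph{centers}. There are $O(N^4)$ centers per round, and $T_1=q^{O(t)}$ draws in all.

The probability that some draw repeats a column, or hits one selected in Lemma~\ref{lem:mean}, is at most $T_1^2/n_2+T_1T\theta$. This is at most $q^{-2}$ for a suitable $\theta=q^{-O(t)}$. By coupling, we may therefore treat every draw as using fresh data, at a cost of $O(\Xmax^2/q^2)$ in the risk. In the final output, the drawn columns receive the estimate zero, at a similar cost.

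Let $\Delta$ refer to the current predictor. If the groups have masses $\mu_g$, a batch misses the group of $x$ with probability
\[
\sum_g\mu_g(1-\mu_g)^{\lceil Nq\rceil}\le1/q .
\]
Otherwise, its first draw in that group is uniform in the group. Comparing $x$ with the corresponding center shows that $\E\min_c\|x-c\|^2$, averaged over the batch, is $\lesssim\Delta+1/q$. By Markov's inequality, each batch achieves twice this bound with probability at least $1/2$. So, except with probability $q^{-2}$, the centers of every round satisfy
\begin{equation}\label{eq:centers}
\E\min_c\|x-c\|^2\lesssim\Delta+1/q .
\end{equation}

\emph{The additional test.} Let $\hat c$ be a center minimizing $\|(\hat x-c)\one_{\Omega^c}\|$. Like $\hat x$, it is a function of the input with entries bounded by $\Xmax$. Apply the second test of Step 4 to $\hat c$ as well. The bound on the number of updates is unchanged, and on termination $|\E\ip e{\hat c}|\le\gamma\Xmax$.

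\emph{The risk.} Put $\hat v=x^\circ-\hat c$. Use \eqref{eq:basic} with $z=x$, together with $B|\ip e{x-x^\circ}|\le2B/q$. This gives
\begin{equation}\label{eq:fast}
\Delta\lesssim B\,\E\ip e{\hat v}+(\log q)/q .
\end{equation}
The vector $\hat v$ belongs to a fixed set $\mathcal V$ of $O(N^5)$ vectors with entries bounded by $2\Xmax$.

For $v\in\mathcal V$ we have $\|v\one_\Omega\|^2\le n_1^{-1}\sum_av_{I_a}^2$, and the right side has mean at most $\|v\|^2/4$. By Bernstein's inequality and a union bound, except with probability $q^{-2}$,
\[
\|v\|^2\lesssim\|v\one_{\Omega^c}\|^2+t(\log q)/q\qquad\text{for all }v\in\mathcal V .
\]
By the choice of $\hat c$,
\[
\|\hat v\one_{\Omega^c}\|\le1/q+2\|(x-\hat x)\one_{\Omega^c}\|+\min_c\|x-c\| .
\]
With \eqref{eq:centers}, these bounds give $\E\|\hat v\|^2\lesssim\Delta+t(\log q)/q$.

By Lemma~\ref{lem:moment}, the maximum of $B|\ip ve|/\lambda(v)$ over nonzero $v\in\mathcal V$ has $L_t$ norm $\lesssim|\mathcal V|^{1/t}\lesssim q^{\delta/2}$. Applying Cauchy--Schwarz in \eqref{eq:fast} yields
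\[
\Delta\lesssim q^{\delta/2}\Big(\sqrt{\Delta t/q}+t(\log q)/q\Big).
\]
Hence $\Delta\lesssim q^\delta t(\log q)/q\lesssim\delta^{-1}q^\delta s\log(rq)/q$. Since $s/q=k/m$, Step 6 gives the theorem. The cost remains $n_1^2n_2q^{O(t)}$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:sq}}\label{app:sq}
As in many SQ lower bounds (see \cite{DKS}), we hide a distribution whose low-order moments match those of a reference distribution. Here it is planted in $S$ disjoint blocks that cover almost all coordinates.

\emph{The instances.} Let $n=S(K+1)$. We construct vectors in $\{\pm1\}^n$ and repeat each coordinate $n_1/n$ times. Fix a balanced map $\chi:\mathbb F_K\to\{\pm1\}$. A \emph{word} is a vector $(\chi(P(\alpha)))_{\alpha\in\mathbb F_K}$, where $P$ is a uniform polynomial over $\mathbb F_K$ of degree less than $t$. There are at most $K^t$ words, and any set of at most $t$ coordinates of a random word is uniformly distributed.

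Choose disjoint ordered $K$-tuples $B_1,\dots,B_S$ in $[n]$ uniformly at random. Let $\mu_h$ place independent random words on $B_1,\dots,B_h$ and independent uniform signs elsewhere. Thus $\mu_0$ is uniform on the cube. Our instance is $\mu_S$.

Take one atom for each block and polynomial, equal to the word on that block and zero elsewhere. Add the indicators of the $S$ remaining coordinates. This gives $r$ atoms. Every vector drawn from $\mu_S$ is a signed sum of $2S$ atoms whose supports partition the coordinates, as required.

\emph{A fixed query.} Fix $\phi$ with $|\phi|\le1$, and condition on $B_1,\dots,B_{h-1}$. Averaging $\phi$ over the words on these blocks gives a function $\psi$ of the remaining $n'\ge S$ coordinates, with $|\psi|\le1$. Let $\hat\psi$ denote its Fourier--Walsh coefficients. Nontrivial characters of degree at most $t$ have mean zero on a random word, so
\[
|\E_{\mu_h}\phi-\E_{\mu_{h-1}}\phi|\le\sum_{W\subset B_h,\ |W|>t}|\hat\psi(W)| .
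\]
By Parseval's identity, the mean of $|\hat\psi(W)|$ over uniform sets of size $j$ is at most $\binom{n'}j^{-1/2}$. Averaged over $B_h$, the right side is therefore at most
\[
\sum_{t<j\le K}\binom Kj\binom{n'}j^{-1/2}\le\sum_{j>t}(K^2/S)^{j/2}\le\sum_{j>t}S^{-j/4}\le S^{-t/4}.
\]
Summing over $h$ and using $t\ge8$, we get
\begin{equation}\label{eq:query}
\E_{B_1,\dots,B_S}\,|\E_{\mu_S}\phi-\E_{\mu_0}\phi|\le S^{-t/8}.
\end{equation}

\emph{The method.} Let the oracle answer $\E_{\mu_0}\phi$ whenever this is within tolerance, and answer truthfully otherwise. Fix the method's internal randomness, and consider the run in which every answer is $\E_{\mu_0}\phi$. Its queries and its decoder do not depend on the blocks. By \eqref{eq:query}, Markov's inequality and a union bound, the actual run differs from it with probability at most $S^{-t/16}\le1/64$.

We may clip the decoder's output to $[-1,1]$. Let $\mathcal L(x)\in[0,4]$ be the expected loss of this fixed decoder on column $x$. Each of the $n$ coordinates is seen with probability at most $q/n\le1/2$. Under $\mu_0$, an unseen coordinate is independent of all observations, so $\E_{\mu_0}\mathcal L\ge1/2$.

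Apply \eqref{eq:query} to $(\mathcal L-2)/2$. The risk of the method, averaged over the blocks, is then at least
\[
\frac12-2S^{-t/8}-\frac4{64}>\frac14 .
\]
This remains true after averaging over the internal randomness. Some fixed choice of blocks therefore gives risk at least $1/4$. \hfill$\blacksquare$

\subsection{Proofs of Corollaries~\ref{cor:gauss}--\ref{cor:poi}}\label{app:cor}
Condition \eqref{eq:noise} holds with $\nu=C(\sigma+\Xmax)$ for Gaussian noise, and with $\nu=C(\tau^{-1}+\Xmax)$ for Laplace noise. For one-bit observations it holds with $\nu=2$, and $2\Xmax\kappa_-\le1$ because $F$ takes values in $[0,1]$. For Poisson observations, $\nu=3(1+\Xmax)$ gives
\[
\E e^{Y_{ij}/\nu}=\exp\big(X^*_{ij}(e^{1/\nu}-1)\big)\le e^{2/3}<2 .
\]
The bounds involving $\rho_t$ follow from \eqref{eq:oracle} and \eqref{eq:rho}. On $\mathcal B(r)$ we have $\mathrm{pen}_t\le r^{1/t}\max_\ell\lambda(d_\ell)$, which gives part 2 of Corollary~\ref{cor:gauss}.

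For part 3, let $D$ be a Hadamard matrix of order $r$ with each row repeated $n_1/r$ times. Its atoms are orthonormal in $H$. Put $s_0=\lceil8\sqrt{q/\log r}\rceil$, and form $s_0$ disjoint groups of $g=\lfloor r/s_0\rfloor$ atoms. For large $r$, we have $g\ge r^{1/4}\ge16$. Independently for each column, choose one uniform atom from each group and take their average.

Given all other choices, two alternatives for one group of one column are at squared distance $2/s_0^2$. Their observation laws have Kullback--Leibler divergence $q/s_0^2\le(\log g)/16$. By Fano's inequality, every rule misidentifies the atom with probability at least $1/2$. Comparing with the nearest-atom rule, every estimator has expected squared error at least $1/(4s_0^2)$ on the span of that group. These spans are orthogonal, so the risk is at least $1/(4s_0)\ge c\sqrt{\log r/q}$. \hfill$\blacksquare$

\end{document}
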